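\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{Reconstruction of hypermatrices up to rearrangement from polylogarithmic decks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much of a hypermatrix is determined by its $k$-deck, the multiset of its subhypermatrices of order $k$, when $k$ is far too small for exact reconstruction? For $d$-dimensional hypermatrices of order $n$, the known results that apply to all hypermatrices need $k$ to be a power of $n$. We prove that two hypermatrices with the same $k$-deck can be cut into the same $O(n^d\log^3n/k)$ contiguous cubes, and that the frequencies of their contiguous blocks of order $\ell$ differ by $O(\ell\log^2n/k)$ in total. Thus a deck of polylogarithmic order determines every hypermatrix up to a rearrangement of $o(n^d)$ pieces, and we show that a power of $\log n$ is necessary for this. If no block of order $\ell$ occurs more than $T$ times, then a deck of order $O(T\ell\log^2n)$ gives exact reconstruction. The results are new already for sequences.
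\end{abstract}

\section{Introduction}

The \emph{$k$-deck} of a binary sequence lists its subsequences of length $k$ with multiplicity. Let $\kappa(n)$ be the least $k$ for which no two sequences of length $n$ share a $k$-deck. The study of $\kappa(n)$ goes back to Kalashnik \cite{kalashnik} and Manvel et al.\ \cite{manvel}. Krasikov and Roditty \cite{kr} proved $\kappa(n)=O(\sqrt n)$, sharpening a bound of Scott \cite{scott}. Dud\'{\i}k and Schulman \cite{ds} proved $\kappa(n)\geq\exp(c\sqrt{\log n})$.

An \emph{$n^{\times d}$-hypermatrix} is a $0$-$1$ array indexed by $[n]^d$, where $[n]=\{1,\ldots,n\}$. Choosing $k$ indices in each direction gives a subhypermatrix of order $k$, and these form the $k$-deck. The choices that use the same index set in all directions form the \emph{principal $k$-deck}. Write $\kappa_d(n)$ and $\kappa_d^{\text{p}}(n)$ for the two thresholds of exact reconstruction. K\'{o}s, Ligeti and Sziklai \cite{kls} bounded both by $O(n^{2/3})$ for $d=2$, and Zhong and Zhang \cite{zz} by $O(n^{d/(d+1)})$ for every $d$. The lower bound of Dud\'{\i}k and Schulman holds in all dimensions. Smaller decks are known to suffice for some special classes of sequences \cite{angal}.

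So decks of polylogarithmic order lose information, and we ask what they lose. A subhypermatrix does not show which of its indices were adjacent, and it is not clear that a small deck determines any local structure. For example, does it determine the number of runs of a sequence up to $o(n)$? We know of no result of this kind, valid for all sequences, below the threshold of exact reconstruction. The closest work is that of Chen et al.\ \cite{chen}, who efficiently recover the multiplicities of short substrings from random subsequences of linear length.

We show that a polylogarithmic deck loses only the arrangement of large pieces. For $\vz\in[n]^d$, the \emph{$\ell$-block} $X[\vz]$ of a hypermatrix $X$ is its restriction to the cube $\vz+\{0,\ldots,\ell-1\}^d$. It is defined when this cube lies in $[n]^d$, and we then say that it \emph{fits}. Let $N_X(W)$ be the number of positions $\vz$ with $X[\vz]=W$. Let $\cut(A,B)$ be the least number of blocks, of arbitrary orders, into which $A$ can be partitioned so that their translates form a partition of $B$. If $A$ and $B$ have equally many ones, then $\cut(A,B)\leq n^d$. For $d=1$ this is the size of a minimum common string partition \cite{gkz}.

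Throughout, $d\geq1$ is fixed, $n\geq2$, logarithms are to base $2$, and implied constants depend only on $d$. Our main result is the following.

\begin{theorem}\label{thm:cut}
Let $d\leq k\leq n$, and let $A,B$ be $n^{\times d}$-hypermatrices with the same $k$-deck or the same principal $k$-deck. Then
\[
\cut(A,B)=O\!\left(\frac{n^d\log^2n}{k}\right)\ \text{ if } d\geq2,
\qquad
\cut(A,B)=O\!\left(\frac{n\log^3n}{k}\right)\ \text{ if } d=1 .
\]
On the other hand, if $1\leq k\leq\sqrt{(\log n)/2}$, then some $A,B$ have the same $k$-deck and the same principal $k$-deck, while $\cut(A,B)=\Omega(n^d)$.
\end{theorem}

Hence, in every dimension, the threshold for reconstruction up to a rearrangement of $o(n^d)$ pieces is $(\log n)^{\Theta(1)}$.

The upper bounds in \cite{kr,kls,zz} use only the sum $S_k$ of the members of the deck, and this sum cannot give Theorem~\ref{thm:cut}. Indeed, $S_k$ takes at most $(n+1)^{dk^{d+1}}$ values \cite{zz}, while only $n^{O(P)}$ hypermatrices $B$ satisfy $\cut(A,B)\leq P$ for a given $A$. So for $k\leq n^{d/(d+1)-\varepsilon}$, equal sums do not even force $\cut(A,B)=o(n^d/\log n)$.

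Behind Theorem~\ref{thm:cut} is a matching between the blocks of $A$ and those of $B$, which also restricts how the blocks move.

\begin{theorem}\label{thm:match}
Let $d\leq k\leq n$, let $A,B$ have the same $k$-deck or the same principal $k$-deck, and let $\ell,T$ be positive integers. Then there are a permutation $\varphi$ of $[n]^d$ and a set $\E\subseteq[n]^d$ with $|\E|=O(n^d\,T\ell\log^2n/k)$ such that
\begin{itemize}
\item[(a)] for $\vz\notin\E$, the $\ell$-blocks at $\vz$ and $\varphi(\vz)$ fit, and $A[\vz]=B[\varphi(\vz)]$;
\item[(b)] if $\vz\notin\E$ and $N_A(A[\vz])\leq T$, then $\varphi(\vz)=\vz$;
\item[(c)] the average of $\|\varphi(\vz)-\vz\|$ over $[n]^d$ is $O(n/T)$.
\end{itemize}
In particular, summing over all $\ell^{\times d}$-hypermatrices $W$,
\begin{equation}\label{eq:freq}
\frac1{n^d}\sum_W|N_A(W)-N_B(W)|=O\!\left(\frac{\ell\log^2n}{k}\right).
\end{equation}
\end{theorem}

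For instance, the deck of order $O(\varepsilon^{-1}\log^2n)$ determines the number of runs of every sequence up to $\varepsilon n$. When blocks are seldom repeated, the same method gives exact reconstruction.

\begin{theorem}\label{thm:exact}
There is a constant $C_d$ with the following property. If no $\ell$-block occurs more than $T$ times in $A$, and $C_dT\ell\log^2n\leq k\leq n$, then no other $n^{\times d}$-hypermatrix has the same $k$-deck, or the same principal $k$-deck, as $A$.
\end{theorem}

We do not improve the known bounds on $\kappa_d(n)$ and $\kappa_d^{\text{p}}(n)$. For unrestricted hypermatrices our conclusions are approximate, as they must be for decks this small.

The proofs attach to each position a \emph{state}, which is a list of parities of the numbers of ones in residue classes. We show that the deck determines exactly how often each state occurs, and that the state predicts the adjacent block at most positions. The tools have precedents. Scott \cite{scott} used residue classes in the deck problem, and Robson \cite{robson} used their parities to separate words. We pass from parities to exact counts by the Mahler expansion of $(-1)^t$. This is in the spirit of modulus amplification in circuit complexity \cite{bt} and of the $p$-adic approximation of word functions by subsequence counts \cite{ps}. The prediction rests on a halving argument as in heavy-path decomposition \cite{st}, which gives a directed relative of the Moore bound \cite{ahl}.

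Section~\ref{sec:poly} extracts parity information from the deck. Section~\ref{sec:sketch} defines the states and explains the idea of the predictor, and Section~\ref{sec:con} constructs it. Section~\ref{sec:proof} proves Theorems~\ref{thm:cut} and~\ref{thm:match}, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\section{The polynomial method}\label{sec:poly}

We call the points of $[n]^d$ \emph{cells} or \emph{positions}. The \emph{pattern} in $X$ of a tuple of cells $(\vu_1,\ldots,\vu_s)$, not necessarily distinct, records the entries $X_{\vu_a}$. It also records, for every direction $j$ and all $a,b$, whether the $j$-th coordinate of $\vu_a$ is smaller than, equal to or larger than that of $\vu_b$.

A \emph{statistic} of degree $s$ is a function of $X$ of the form
\[
\sum_{\vu_1,\ldots,\vu_s\in[n]^d}\phi\big(\text{pattern of }(\vu_1,\ldots,\vu_s)\big),
\]
where $\phi$ is real-valued and may depend on $n$. A \emph{rooted statistic} $F_X(\vz)$ of degree $s$ is defined by the same sum with the pattern of $(\vz,\vu_1,\ldots,\vu_s)$. Write $A\sim_sB$ if all statistics of degree $s$ agree on $A$ and $B$.

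For $J\subseteq[d]$ and $\vz\in\bbZ^d$, define the \emph{orthant}
\[
O_J(\vz)=\{\vu\in[n]^d:\ u_j<z_j\text{ for }j\in J,\ \ u_j\geq z_j\text{ for }j\notin J\}.
\]
The following rules are immediate from the definitions.
\begin{itemize}
\item The (rooted) statistics of degree $s$ form a linear space. It contains those of smaller degree, since an unused cell multiplies a sum by $n^d$.
\item Degrees add when rooted statistics are multiplied.
\item If $F$ is rooted of degree $s$, then $\sum_{\vz}F_X(\vz)$ is a statistic of degree $s+1$, and $\sum_{\vu\in O_J(\vz)}X_{\vu}F_X(\vu)$ is rooted of degree $s+1$.
\item A polynomial in $\vz$ of total degree $s$ is rooted of degree $s$. Indeed, $z_j-1$ counts the cells that precede $\vz$ on its line in direction $j$.
\end{itemize}

\subsection{The nonsymmetric and symmetric cases}

\begin{lemma}\label{lem:deck}
Let $k\leq n$. If $A$ and $B$ have the same $k$-deck or the same principal $k$-deck, then $A\sim_sB$ for $s=\lfloor k/d\rfloor$.
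\end{lemma}

\begin{proof}
Fix a pattern of $s$ cells. It suffices to show that either deck determines the number of tuples with this pattern. Note that a tuple keeps its pattern in every subhypermatrix that contains it.

The pattern fixes the number $k_j\leq s$ of distinct $j$-th coordinates. So each such tuple lies in exactly $\prod_j\binom{n-k_j}{k-k_j}>0$ members of the $k$-deck, and double counting settles the first case.

For the principal deck, count separately the tuples whose $ds$ coordinates take exactly $r$ distinct values. As $r\leq k$, each of them lies in exactly $\binom{n-r}{k-r}>0$ members.
\end{proof}

\subsection{Counting by parity}

Call two sets $Z,Z'\subseteq[n]^d$ \emph{$t$-balanced} if $\sum_{\vz\in Z}G(\vz)=\sum_{\vz\in Z'}G(\vz)$ for every polynomial $G$ of total degree at most $t$. For a positive integer $T$, put
\begin{equation}\label{eq:M}
M=\lceil(d+2T)\log n\rceil+2=O(T\log n).
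\end{equation}
The degree needed in the next lemma does not depend on the number $r$ of statistics.

\begin{lemma}\label{lem:parity}
Let $F^{(1)},\ldots,F^{(r)}$ be rooted statistics of degree $e\geq1$ with nonnegative integer values. For $\sigma\in\{0,1\}^r$, let $Z_X(\sigma)$ be the set of positions $\vz$ with $F^{(i)}_X(\vz)\equiv\sigma_i\pmod2$ for all $i$. If $A\sim_{2eM}B$, then $Z_A(\sigma)$ and $Z_B(\sigma)$ are $2T$-balanced for every $\sigma$.
\end{lemma}

\begin{proof}
Let $G$ be a monomial in $\vz$ of degree at most $2T$. For $I\subseteq[r]$ put $F=\sum_{i\in I}F^{(i)}$, which is again rooted of degree $e$, and
\[
R_X(I)=\sum_{\vz\in[n]^d}G(\vz)(-1)^{F_X(\vz)}.
\]
Expanding $(-1)^F=(1-2)^F$ gives
\[
R_X(I)\equiv\sum_{i=0}^{M-1}(-2)^i\sum_{\vz\in[n]^d}G(\vz)\binom{F_X(\vz)}{i}\pmod{2^M}.
\]
The right side is a statistic of degree $2T+e(M-1)+1\leq2eM$. Hence $R_A(I)\equiv R_B(I)\pmod{2^M}$. Both numbers have absolute value at most $n^{d+2T}\leq2^{M-2}$, so they are equal. The lemma follows from
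\[
\sum_{\vz\in Z_X(\sigma)}G(\vz)=2^{-r}\sum_{I\subseteq[r]}(-1)^{\sum_{i\in I}\sigma_i}R_X(I).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:balanced}
Let $Z,Z'\subseteq[n]^d$ be $2T$-balanced. Then $|Z|=|Z'|$, and $Z=Z'$ if $|Z|\leq2T$. Moreover, some bijection $\varphi:Z\to Z'$ satisfies $\sum_{\vz\in Z}\|\varphi(\vz)-\vz\|=O(|Z|n/T)$.
\end{lemma}

\begin{proof}
The constant polynomial gives $|Z|=|Z'|$. The linear form $\sum_jn^{j-1}z_j$ is injective on $[n]^d$, and its values on $Z$ and on $Z'$ have the same first $2T$ power sums. If $|Z|\leq2T$, Newton's identities give $Z=Z'$.

By Kantorovich--Rubinstein duality \cite{villani}, the least total displacement of a bijection equals the maximum of $\sum_Zf-\sum_{Z'}f$ over the $1$-Lipschitz functions $f$ on $[0,n]^d$. By Jackson's theorem in several variables \cite{ns}, each such $f$ is uniformly within $O(n/T)$ of a polynomial of total degree at most $2T$. The polynomial contributes zero, so the maximum is $O(|Z|n/T)$.
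\end{proof}

\section{Construction sketch of our predictor}\label{sec:sketch}

\subsection{Notations}

Let $\ell\leq q\leq n$ be powers of two. For $J\subseteq[d]$, $\vr\in[q]^d$ and $\vz\in\bbZ^d$, let $c_{J,\vr}(\vz)$ be the parity of the number of cells $\vu\in O_J(\vz)$ with $X_{\vu}=1$ and $\vu\equiv\vr\pmod q$. The \emph{state} of $X$ at $\vz$ is
\[
\sigma_X(\vz)=\big(\vz\bmod q,\ (c_{J,\vr}(\vz))_{J,\vr}\big).
\]
We call its first component the \emph{residue}. Put $Z_X(\sigma)=\{\vz\in[n]^d:\sigma_X(\vz)=\sigma\}$.

A \emph{grid} is the intersection of $[n]^d$ with a coset of $\ell\bbZ^d$. Since $\ell$ divides $q$, the set $Z_A(\sigma)\cup Z_B(\sigma)$ lies in a single grid.

A \emph{predictor} is a map $\Pi$ from states to $\ell^{\times d}$-hypermatrices. A position $\vz$ is \emph{good} for $X$ if the $\ell$-block at $\vz$ fits and $X[\vz]=\Pi(\sigma_X(\vz))$. Otherwise it is \emph{bad} for $X$.

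\subsection{Idea of the construction}

By Lemma~\ref{lem:parity}, a deck of order $O(q\log n)$ determines how often each state occurs. It is therefore enough to find one predictor for which most positions are good in both $A$ and $B$.

Consider $d=1$. The sequences $A$ and $B$ are two walks in a directed graph whose vertices are the $O(n)$ states that occur. During $q$ consecutive steps, each parity has only one chance to change. So any walk of $q$ steps in this graph is determined by its two ends, whether or not it is a part of $A$ or $B$. Thus only $O(n)$ such walks leave a vertex. This leaves room for about $\log n$ real choices in $q$ steps, and all other steps can be predicted from the current state.

In dimension $d$ we apply this argument $d$ times. The state at a corner of a cube predicts the states along an edge, these predict the states on a square, and so on.

\section{Construction of the predictor}\label{sec:con}

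\subsection{Properties of the states}

Let $\ve_j$ be the $j$-th unit vector. An ordered pair of states $(\sigma,\sigma')$ is a \emph{$j$-move} if the residue of $\sigma'$ is that of $\sigma$ plus $\ve_j$, and the two states have the same parity $c_{J,\vr}$ whenever $r_j$ is not congruent to the $j$-th coordinate of the residue of $\sigma$.

\begin{lemma}\label{lem:state}
The states have the following properties.
\begin{itemize}
\item[(A)] If $A\sim_{2dqM}B$, then $Z_A(\sigma)$ and $Z_B(\sigma)$ are $2T$-balanced for every state $\sigma$.
\item[(B)] Each pair $(\sigma_X(\vz),\sigma_X(\vz+\ve_j))$ is a $j$-move. For a given $t\leq q$, a sequence of $t$ consecutive $j$-moves is determined by its first and last states.
\item[(C)] For $\vz\in[n]^d$, we have
$X_{\vz}\equiv\sum_{\va\in\{0,1\}^d}\sum_{\vr}c_{\emptyset,\vr}(\vz+\va)\pmod2$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) For $\vr\in[q]^d$, let
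\[
b_{\vr}(\vz)=\prod_{j=1}^d\binom{z_j-r_j+q-1}{q-1}.
\]
This polynomial has degree $d(q-1)$ and takes nonnegative integer values on $[n]^d$. By Lucas' theorem, it is odd exactly when $\vz\equiv\vr\pmod q$. So the state carries the same information as the parities of all $b_{\vr}(\vz)$ and all $\sum_{\vu\in O_J(\vz)}X_{\vu}b_{\vr}(\vu)$. These are rooted statistics of degree $dq$, and Lemma~\ref{lem:parity} applies.

(B) When $\vz$ becomes $\vz+\ve_j$, only the cells with $u_j=z_j$ change their orthant. This proves the first claim. In at most $q$ consecutive $j$-moves, the $j$-th coordinates of the starting residues are distinct. Hence each parity may change in at most one move, which is known from the first state. Before that move it has its first value, and afterwards it has its last value.

(C) The inner sum is the parity of the number of ones at the cells $\vu\geq\vz+\va$. Apply inclusion--exclusion.
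\end{proof}

\subsection{Walks that are determined by their ends}

\begin{lemma}\label{lem:walk}
Let $G$ be a finite directed multigraph with $N$ vertices. Suppose that, for each $i\leq m$ and all vertices $v,v'$, at most one walk with $i$ edges leads from $v$ to $v'$. Let $P_1,\ldots,P_r$ be walks in $G$, where $P_a$ has $h_a+m$ edges and $h_a\geq m$. Mark the first $h_a$ steps of each $P_a$. Then one can choose an outgoing edge $\pi(v)$ at every vertex $v$ that has one, so that at most
\[
\frac{2\log N}{m}\sum_{a=1}^rh_a
\]
marked steps leave their vertex $v$ by an edge other than $\pi(v)$.
\end{lemma}

\begin{proof}
Let $w_i(v)$ be the number of walks with $i$ edges that start at $v$. Then $w_i(v)\leq N$ for $0\leq i\leq m$. For $i\geq1$, the number $w_i(v)$ is the sum of $w_{i-1}$ over the heads of the edges leaving $v$. Let $\pi_i(v)$ be an edge that gives a largest term of this sum. Every other edge gives a term of at most $w_i(v)/2$.

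Consider one of the walks, with vertices $v_0,\ldots,v_{h+m}$. For $1\leq t\leq h$ and $1\leq i\leq m$, the walk itself shows that $w_{i-1}(v_t)\geq1$. So we may put
\[
\lambda_{t,i}=\log w_i(v_{t-1})-\log w_{i-1}(v_t).
\]
We always have $\lambda_{t,i}\geq0$, and $\lambda_{t,i}\geq1$ if step $t$ does not use $\pi_i(v_{t-1})$. For each fixed value of $t+i$, the sum of the $\lambda_{t,i}$ telescopes and is at most $\log N$. There are fewer than $h+m\leq2h$ such values.

Summing over the walks, the $m$ choices $\pi_1,\ldots,\pi_m$ together fail at most $2\log N\sum_ah_a$ times. Take the best of them.
\end{proof}

\subsection{From states to blocks}

\begin{lemma}\label{lem:predict}
Let $A,B$ be arbitrary $n^{\times d}$-hypermatrices, and let $D\subseteq[n]^d$ be a union of cubes of side $q$. There is a predictor $\Pi$ such that, for every grid $\Gamma$, the number of positions in $D\cap\Gamma$ that are bad for $A$ or for $B$ is
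\[
O\!\left(|D\cap\Gamma|\,\frac{\ell\log n}{q}\right).
\]
\end{lemma}

\begin{proof}
Different grids have different states, so we may treat one grid $\Gamma$ at a time. Put $m=q/\ell$. For $0\leq j\leq d$, define the \emph{$j$-face} of $X$ at $\vz\in\bbZ^d$ to be the array of states
\[
\Sigma_j^X(\vz)=\big(\sigma_X(\vz+a_1\ve_1+\cdots+a_j\ve_j)\big)_{0\leq a_1,\ldots,a_j\leq\ell}.
\]
The $0$-face is the state. By Lemma~\ref{lem:state}(C), the $d$-face determines $X[\vz]$ when this block fits.

Fix $j\in[d]$. We view each $j$-face as a directed edge from its layer $a_j=0$ to its layer $a_j=\ell$. Thus $\Sigma_j^X(\vz)$ leads from $\Sigma_{j-1}^X(\vz)$ to $\Sigma_{j-1}^X(\vz+\ell\ve_j)$.

Split $D\cap\Gamma$ into maximal progressions with difference $\ell\ve_j$. Each has at least $m$ points, since $D$ is a union of cubes of side $q$. A progression with first point $\vz$ and $h$ points gives, for each $X\in\{A,B\}$, a walk with edges
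\[
\Sigma_j^X(\vz+t\ell\ve_j),\qquad 0\leq t<h+m.
\]
Let $G_j$ be the union of these walks, with equal faces identified. It has at most $6n^d$ vertices.

For each $(a_1,\ldots,a_{j-1})$, an arbitrary walk in $G_j$ with $i\leq m$ edges spells out a sequence of $i\ell\leq q$ consecutive $j$-moves. By Lemma~\ref{lem:state}(B), the walk is determined by its two ends. So Lemma~\ref{lem:walk} gives a map $\pi_j$ from $(j-1)$-faces to $j$-faces such that
\begin{equation}\label{eq:face}
\pi_j\big(\Sigma_{j-1}^X(\vz)\big)=\Sigma_j^X(\vz)
\end{equation}
for all but $O(|D\cap\Gamma|\log n/m)$ pairs $(X,\vz)\in\{A,B\}\times(D\cap\Gamma)$.

Let $\Pi(\sigma)$ be the block read from $\pi_d\circ\cdots\circ\pi_1(\sigma)$, and choose it arbitrarily where this composition is undefined. If the block at $\vz$ fits and \eqref{eq:face} holds for all $j$, then $\vz$ is good for $X$. A position whose block does not fit is the last point of its progression in some direction, and there are at most $d|D\cap\Gamma|/m$ such positions. This proves the bound.
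\end{proof}

\section{Proofs of Theorems~\ref{thm:cut} and~\ref{thm:match}}\label{sec:proof}

\subsection{Matching the blocks}

\begin{lemma}\label{lem:grid}
Under the assumptions of Theorem~\ref{thm:match}, let $\ell$ be a power of two. Then there are $\varphi$ and $\E$ satisfying (a), (b) and (c), such that for every grid $\Gamma$,
\[
\varphi(\Gamma)=\Gamma\qquad\text{and}\qquad|\E\cap\Gamma|=O\!\left(|\Gamma|\,\frac{T\ell\log^2n}{k}\right).
\]
\end{lemma}

\begin{proof}
Let $s=\lfloor k/d\rfloor$, and take $M$ from \eqref{eq:M}. If $s<2d\ell M$, then $k=O(T\ell\log n)$, and we take the identity map and $\E=[n]^d$. Otherwise let $q$ be the largest power of two with $2dqM\leq s$. Then
\begin{equation}\label{eq:q}
\ell\leq q\leq n\qquad\text{and}\qquad q=\Omega\!\left(\frac{k}{T\log n}\right).
\end{equation}

By Lemmas~\ref{lem:deck} and~\ref{lem:state}(A), the sets $Z_A(\sigma)$ and $Z_B(\sigma)$ are $2T$-balanced for every state $\sigma$. Let $\varphi$ map each $Z_A(\sigma)$ bijectively onto $Z_B(\sigma)$ with the least total displacement. This map preserves the grids. By Lemma~\ref{lem:balanced}, it satisfies (c), and it is the identity on $Z_A(\sigma)$ whenever $|Z_A(\sigma)|\leq2T$.

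Take the predictor $\Pi$ of Lemma~\ref{lem:predict} for $D=[n]^d$. Let $\E$ consist of the positions $\vz$ of the following three kinds:
\begin{enumerate}
\item $\vz$ is bad for $A$;
\item $\varphi(\vz)$ is bad for $B$;
\item $\vz$ is good for $A$, $N_A(A[\vz])\leq T$, and $|Z_A(\sigma_A(\vz))|>2T$.
\end{enumerate}
For $\vz\notin\E$ we have $A[\vz]=\Pi(\sigma_A(\vz))=\Pi(\sigma_B(\varphi(\vz)))=B[\varphi(\vz)]$, which is (a). Excluding the third kind gives (b).

By Lemma~\ref{lem:predict} and \eqref{eq:q}, the first two kinds satisfy the required bound in every grid. Suppose that $Z_A(\sigma)$ contains a position of the third kind. All of its positions that are good for $A$ carry the block $\Pi(\sigma)$, so there are at most $T$ of them, and more than $T$ of its positions are bad. Hence every grid contains at most as many positions of the third kind as of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
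Apply Lemma~\ref{lem:grid} with the power of two $\ell'\in[\ell,2\ell)$, and sum over the grids. If two $\ell'$-blocks fit and agree, so do the $\ell$-blocks at the same positions. If the $\ell$-block at $\vz$ occurs at most $T$ times, so does the $\ell'$-block at $\vz$. This proves (a)--(c). Finally, (a) gives $\sum_W|N_A(W)-N_B(W)|\leq2|\E|$, and $T=1$ yields \eqref{eq:freq}.
\end{proof}

\subsection{Few pieces}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:cut}]
For a power of two $\ell\leq n$, call an $\ell$-block \emph{aligned} if it fits and its position is congruent to $(1,\ldots,1)$ modulo $\ell$. Any two aligned blocks are nested or disjoint. Pair as many aligned $\ell$-blocks of $A$ as possible with equal aligned $\ell$-blocks of $B$, and let $\Delta_\ell$ be the number left over in $A$. Lemma~\ref{lem:grid} with $T=1$ gives
\begin{equation}\label{eq:delta}
\Delta_\ell=O\!\left(\frac{n^d\log^2n}{k\,\ell^{d-1}}\right).
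\end{equation}
Also $\Delta_1=0$, because the number of ones is a statistic of degree $1$.

Let $L$ be the largest power of two not exceeding $n$. We choose the pieces in stages $\ell=L,L/2,\ldots,1$. At stage $\ell$, consider the aligned $\ell$-blocks that are not inside earlier pieces. Pair as many of them in $A$ as possible with equal ones in $B$, and make the paired blocks into pieces.

The earlier pieces of $A$ and of $B$ contain the same multiset of aligned $\ell$-blocks. So exactly $\Delta_\ell$ blocks of $A$ remain unpaired at stage $\ell$. Since $\Delta_1=0$, the pieces finally partition both $A$ and $B$.

Stage $L$ produces at most one piece of $A$. A piece produced at a stage $\ell<L$ lies either in one of the $\Delta_{2\ell}$ un, paired blocks of the previous stage, or in no aligned $2\ell$-block. At most $d(n/\ell)^{d-1}$ pieces are of the second sort. Therefore, by \eqref{eq:delta} and $k\leq n$,
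\[
\cut(A,B)\leq1+\sum_{\ell<L}\Big(2^d\Delta_{2\ell}+d(n/\ell)^{d-1}\Big)
=O\!\left(\frac{n^d\log^2n}{k}\sum_{\ell<L}\ell^{1-d}\right),
\]
where $\ell$ runs over the powers of two. The last sum is at most $2$ for $d\geq2$, and at most $\log n$ for $d=1$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cut}]
We first construct two sequences with the same deck and very different numbers of runs. For a sequence $w$, let $\mu(w)=\prod_i(1+Y_{w_i})$ be its Magnus expansion in noncommuting variables $Y_0,Y_1$. The coefficients of $\mu(w)$ in degree $t$ are the multiplicities in the $t$-deck of $w$.

Say that a pair $(u,v)$ has \emph{level} $j$ if $\mu(u)-\mu(v)$ has no terms of degree at most $j$. Its part of degree $j+1$, possibly zero, is the \emph{leading term}. When pairs of level $j$ are concatenated, the result has level $j$ and the leading terms add, because
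\[
\mu(uu')-\mu(vv')=(\mu(u)-\mu(v))\mu(u')+\mu(v)(\mu(u')-\mu(v')).
\]
Let $\delta$ be the operation of doubling every letter. It replaces $Y_i$ by $2Y_i+Y_i^2$, so it preserves level $j$ and multiplies the leading term by $2^{j+1}$.

The pair $u_1=0011$, $v_1=0101$ has level $1$. Define
\[
u_{j+1}=u_j^{\,2^{j+1}}\delta(v_j),\qquad v_{j+1}=v_j^{\,2^{j+1}}\delta(u_j).
\]
The leading terms cancel at each step, so $(u_j,v_j)$ has level $j$ for all $j$.

Let $n_j$ be the common length of $u_j$ and $v_j$. Let $g_j$ be the number of adjacent pairs $01$ in $v_j$ minus their number in $u_j$. All our sequences end with $1$, so this count is additive under concatenation, and $\delta$ preserves it. Hence
\[
n_{j+1}=(2^{j+1}+2)n_j,\qquad g_{j+1}=(2^{j+1}-1)g_j .
\]
It follows that $n_k\leq2^{(k^2+3k)/2}\leq2^{2k^2}\leq n$ and
\[
\frac{g_k}{n_k}\geq\gamma:=\frac14\prod_{j\geq1}\frac{2^{j+1}-1}{2^{j+1}+2}>0 .
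\]
Repeat each of $u_k$ and $v_k$ exactly $\lfloor n/n_k\rfloor$ times, and pad with ones to length $n$. The resulting sequences $x,y$ have the same $k$-deck, and their numbers of adjacent pairs $01$ differ by at least $\gamma n/2$.

Now put $A_{\vz}=x_{z_1}$ and $B_{\vz}=y_{z_1}$. These hypermatrices have the same $k$-deck and the same principal $k$-deck. Their numbers of pairs $(\vz,\vz+\ve_1)$ with entries $(0,1)$ differ by at least $\gamma n^d/2$. Suppose that both are cut into the same $P$ blocks, of orders $\ell_1,\ldots,\ell_P$. Pairs inside a piece contribute equally to $A$ and $B$. Since $\sum_i\ell_i^d=n^d$, H\"older's inequality bounds the number of the other pairs by
\[
\sum_i\ell_i^{d-1}\leq P^{1/d}n^{d-1}.
\]
Thus $P\geq(\gamma/2)^dn^d$.
\end{proof}

\section{Exact reconstruction when blocks are seldom repeated}\label{sec:exact}

The predictor may fail at a few positions, while $A$ and $B$ may differ in very few entries. To obtain an exact statement, we apply Lemma~\ref{lem:predict} only where the states differ. The next lemma shows that this set has the required shape.

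\begin{lemma}\label{lem:cubes}
If $A\neq B$, then $D=\{\vz\in[n]^d:\sigma_A(\vz)\neq\sigma_B(\vz)\}$ is a nonempty union of cubes of side $q$.
\end{lemma}

\begin{proof}
The parity $c_{\emptyset,\vr}(\vz)$ vanishes when some $z_j>n$. So by Lemma~\ref{lem:state}(C), the states on $[n]^d$ determine the hypermatrix, and $D\neq\emptyset$.

Let $\vz\in D$. For some $\vr$ and $J$, the set
\[
H=\{\vu\in[n]^d:\ A_{\vu}\neq B_{\vu},\ \vu\equiv\vr\ (\mathrm{mod}\ q)\}
\]
meets $O_J(\vz)$ in an odd number of cells. Let $I_j$ be the interval of $q$ consecutive integers that contains $z_j$ and whose largest element is congruent to $r_j$. Moving $z_j$ inside $I_j$ does not change $H\cap O_J(\vz)$.

Let $K$ be the set of $j$ with $I_j\not\subseteq[n]$. For $j\in K$, either all cells of $H$ have $u_j<z_j$ or all have $u_j\geq z_j$. As $H\cap O_J(\vz)$ is nonempty, the conditions in the directions of $K$ can be dropped from its definition.

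Take any $\vz'\in[n]^d$ with $z'_j\in I_j$ for all $j\notin K$. The set $H\cap O_J(\vz)$ is then the disjoint union of the sets $H\cap O_{J'}(\vz')$, where $J'$ agrees with $J$ outside $K$. One of these has odd size, so $\vz'\in D$. The points $\vz'$ form a box that contains $\vz$ and has all sides at least $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The assumption on repetitions persists when $\ell$ increases, so we may take $\ell$ to be a power of two. Suppose that $B\neq A$ has the same $k$-deck or the same principal $k$-deck as $A$. Choose $q$ as in the proof of Lemma~\ref{lem:grid}. This is possible for large $C_d$, and \eqref{eq:q} gives $q=\Omega(C_d\,\ell\log n)$.

Let $D$ be the set in Lemma~\ref{lem:cubes}. If $C_d$ is large enough, Lemma~\ref{lem:predict} provides a predictor for which fewer than half of the positions of $D$ are bad for $A$.

Fix a state $\sigma$. The sets $Z_A(\sigma)$ and $Z_B(\sigma)$ are $2T$-balanced, and they coincide outside $D$. So $Z_A(\sigma)\cap D$ and $Z_B(\sigma)\cap D$ are $2T$-balanced as well. They are also disjoint, by the definition of $D$. By Lemma~\ref{lem:balanced}, the set $Z_A(\sigma)\cap D$ is therefore empty or has more than $2T$ elements. At most $T$ of these are good for $A$, because the good ones all carry the same block.

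Summing over $\sigma$, we find that more than half of the positions of $D$ are bad for $A$. This contradiction proves the theorem.
\end{proof}

As an example, take any hypermatrix and flip its entries independently with probability $0<p\leq1/2$. Exposing the entries in lexicographic order shows that the $\ell$-blocks at two given positions agree with probability at most $(1-p)^{\ell^d}$. For $\ell=\lceil(3d\log n/p)^{1/d}\rceil$, all $\ell$-blocks are thus distinct with high probability. So the perturbed hypermatrix is determined by its deck of order $O((\log n/p)^{1/d}\log^2n)$.

\section{Conclusion}

A deck of polylogarithmic order determines the frequencies of short blocks in every hypermatrix up to a small error. It also determines the hypermatrix itself up to a rearrangement of $o(n^d)$ pieces, although exact reconstruction needs order at least $\exp(c\sqrt{\log n})$. One logarithm in \eqref{eq:freq} comes from the halving argument, and the other from passing from parities to exact counts. We do not know whether both are needed.

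\begin{problem}
For a small fixed $\varepsilon>0$, what is the least $k$ such that the $k$-deck determines the number of runs of every sequence of length $n$ up to $\varepsilon n$? Our results place it between $\Omega(\sqrt{\log n})$ and $O(\varepsilon^{-1}\log^2n)$.
\end{problem}

The dependence on the order of the blocks leads back to exact reconstruction.

\begin{problem}
Does \eqref{eq:freq} hold with right side $\ell^{\alpha}(\log n)^{O(1)}/k$ for some $\alpha<1/2$?
\end{problem}

A positive answer would give $\kappa(n)\leq n^{\alpha+o(1)}$. To see this, apply it to suitably separated periodic repetitions of two distinct sequences with the same deck.

\end{document}
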